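# Quotients of spaces with unconditional bases and of spaces $C(K)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the quotient of a Banach space with an unconditional finite dimensional decomposition by a subspace not containing $\ell_1$ embeds into a space with an unconditional basis. The decomposition need not be shrinking. The method also shows that all quotients of Schreier spaces of countable order are $c_0$-saturated. In contrast, every space with separable dual embeds into a quotient of $C(K)$ for some countable compact $K$, and every separable superreflexive space embeds into a quotient of $C(\omega^\omega)$.

## §0. Introduction

Following Odell [O], *property (WU)* of a Banach space means that an unconditional basic subsequence can be extracted from each of its normalized weakly null sequences. Maurey and Rosenthal [MR] found spaces without it. Extending work of Johnson [J], Odell established (WU) for quotients of spaces with a shrinking unconditional finite dimensional decomposition (f.d.d.). Johnson and Zheng [JZh1, JZh2] later showed that these quotients embed into spaces with shrinking unconditional bases, and Cowell and Kalton [CK] obtained an almost isometric version.

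In all of these theorems the space being factored contains no copy of $\ell_1$. Our first result requires this only of the kernel.

**Theorem A.** *Let $X$ have an unconditional f.d.d., and let $W$ be a subspace of $X$ not containing $\ell_1$. Then $X/W$ embeds into a space with an unconditional basis, and so has (WU). If the f.d.d. is $\lambda$-unconditional and $\varepsilon>0$, then $X/W$ embeds isometrically into a space with a $(\lambda+\varepsilon)$-unconditional f.d.d.*

In the shrinking case every $W$ qualifies. The theorem also covers, for example, the quotient of dyadic $H^1$ or of $(\sum\ell_2)_{\ell_1}$ by any reflexive subspace. Such quotients have nonseparable duals, so the earlier theorems do not apply to them. Corollary 1.4 shows that the condition on $W$ is sharp.

Recall that a space is *$c_0$-saturated* when $c_0$ embeds into each of its infinite dimensional subspaces. Odell proved this for quotients of Schreier's space and asked about the Schreier spaces of order $n\ge2$ (the first question in Problem 6 of [O]). The operators constructed for Theorem A give a positive answer.

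**Theorem B.** *For every countable ordinal $\alpha\geq1$, every quotient of the Schreier space of order $\alpha$ is $c_0$-saturated.*

Two further extensions were proposed in [O]. Problem 1 asks whether (WU) passes to quotients of spaces not containing $\ell_1$. Problem 4 asks whether quotients of $C(\omega^\omega)$, or of $C(K)$ for countable compact $K$, are $c_0$-saturated. Rosenthal asked the latter question for all $\ell_1$-preduals (see [G1]). Reflexive quotients of $c_0$-saturated spaces were constructed in [Le], [G1], [G2] and [AR], but these constructions did not settle Problem 4. All three questions have negative answers. Below, $\operatorname{Sz}$ denotes the Szlenk index.

**Theorem C.** *Let $Y$ be a separable Banach space and let $1\le\xi<\omega_1$.*

(a) *If $\operatorname{Sz}(Y)\le\omega^\xi$, then for every $\varepsilon>0$ the space $Y$ is $(1+\varepsilon)$-isomorphic to a subspace of a quotient of $C(\omega^{\omega^\xi})$.*

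(b) *If $Y$ does not contain $c_0$ and embeds into a quotient of $C(\omega^{\omega^\xi})$, then $\operatorname{Sz}(Y)\le\omega^\xi$.*

*In particular, a Banach space embeds into a quotient of $C(K)$ for some countable compact metric space $K$ if and only if its dual is separable.*

Thus $C(\omega^\omega)$, which has (WU) by [MR], has a quotient containing $\ell_2$ and a quotient failing (WU). See Corollary 3.2.

Scalars are real, subspaces are closed, and unexplained notation follows [LT]. We use two theorems of Bessaga and Pełczyński [LT, §2.e]. In a space not containing $c_0$, a series converges if its partial sums are uniformly bounded over all choices of signs. If $W^*$ contains $c_0$, then $W$ contains $\ell_1$.

Theorems A, B and C are proved in §§1, 2 and 3, respectively. Some remaining questions are collected in §4.

## §1. The proof of Theorem A

Let $(Q_i)$ be the coordinate projections of the f.d.d., so that $\|\sum\theta_iQ_i\|\le\lambda$ whenever $|\theta_i|\le1$. Put $P_j=\sum_{i\le j}Q_i$ and $P_0=0$. Let $q:X\to Y=X/W$ be the quotient map, and fix an isometric embedding $J:Y\to\ell_\infty$.

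We first find averages of the $P_j$ which almost leave $W$ invariant. The averaging argument rests on Kalton's description of weak convergence of compact operators [K], and was used in [CK, §4] for a shrinking basis. Here we need a hypothesis only on $W$.

**Lemma 1.1.** *For every $n\ge0$ and $\varepsilon>0$ there is $V\in\operatorname{conv}\{P_j:j>n\}$ with $\|qV|_W\|<\varepsilon$.*

*Proof.* Put $T_j=qP_j|_W$. Let $y^*\in Y^*$ and $f=q^*y^*$. All signed partial sums of $\sum_i(f\circ Q_i)|_W$ have norm at most $\lambda\|f\|$. Since $W^*$ does not contain $c_0$, this series converges in norm. Its sum is $f|_W=0$, so $\|T_j^*y^*\|\to0$.

A finite rank operator $T:W\to Y$ defines a continuous function $(w^{**},y^*)\mapsto w^{**}(T^*y^*)$ on the product $B_{W^{**}}\times B_{Y^*}$ of weak\* compact balls. The supremum norm of this function is $\|T\|$. The functions defined by the $T_j$ are uniformly bounded and tend to zero pointwise, hence weakly. Mazur's theorem gives the required convex combination. ∎

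The operator $qV$ need not factor through $Y$. After enlarging the range, a small perturbation of it does.

**Lemma 1.2.** *If $V:X\to X$ has finite rank and $\|qV|_W\|<\varepsilon$, then there is a finite rank operator $A:Y\to\ell_\infty$ with $\|Aq-JqV\|<\varepsilon$.*

*Proof.* Let $R=JqV|_W$. For every $\delta>0$, the finite dimensional range of $R$ lies in a subspace of $\ell_\infty$ which is $(1+\delta)$-isomorphic to some $\ell_\infty^d$. By the Hahn–Banach theorem, $R$ therefore has a finite rank extension $\widetilde R:X\to\ell_\infty$ with $\|\widetilde R\|<\varepsilon$. The operator $JqV-\widetilde R$ vanishes on $W$, so it has the form $Aq$. ∎

**Proposition 1.3.** *Let $(\varepsilon_n)_{n\ge1}$ be a positive null sequence. There are integers $0=r_0<r_1<\cdots$, operators $V_n=\sum_iv_n(i)Q_i$, and finite rank operators $A_n:Y\to\ell_\infty$ such that*

$$0\le v_n\le v_{n+1}\le1,\qquad v_n(i)=1\ \ (i\le r_{n-1}),\qquad v_n(i)=0\ \ (i>r_n), \tag{1.1}$$

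$$\|A_nq-JqV_n\|<\varepsilon_n. \tag{1.2}$$

*Moreover, $A_ny\to Jy$ for every $y\in Y$.*

*Proof.* Use Lemma 1.1 successively to choose $r_n$ and $V_n\in\operatorname{conv}\{P_j:r_{n-1}<j\le r_n\}$ with $\|qV_n|_W\|<\varepsilon_n$. This gives (1.1), and Lemma 1.2 gives (1.2). The last assertion follows from (1.2), since $V_nx\to x$ for every $x\in X$. ∎

*Completion of the proof of Theorem A.* Apply Proposition 1.3 with $\sum\varepsilon_n<\varepsilon/2$. Put $A_0=0$, $V_0=0$ and $D_n=A_n-A_{n-1}$.

Let $|\theta_n|\le1$. By (1.1), the operator $\sum_{n=k}^l\theta_n(V_n-V_{n-1})$ is diagonal with entries in $[-1,1]$. If $k\ge2$, it vanishes on the range of $P_{r_{k-2}}$. Hence (1.2) gives

$$\Big\|\sum_{n=1}^l\theta_nD_n\Big\|=\Big\|\sum_{n=1}^l\theta_nD_nq\Big\|\le\lambda+\varepsilon, \tag{1.3}$$

and, for $2\le k\le l$ and $x\in X$,

$$\Big\|\sum_{n=k}^l\theta_nD_nqx\Big\|\le\lambda\|x-P_{r_{k-2}}x\|+2\|x\|\sum_{n\ge k-1}\varepsilon_n .$$

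Thus $\sum D_ny$ converges unconditionally to $Jy$ for each $y\in Y$.

We finish with the standard construction of [PW]. Let $Z$ consist of all sequences $z=(z_n)$ such that $z_n\in D_nY$ and $\sum z_n$ converges unconditionally. Give it the complete norm

$$\|z\|_Z=\max\Big\{\Big\|\sum z_n\Big\|,\ \frac1{\lambda+\varepsilon}\sup_{|\theta_n|\le1}\Big\|\sum\theta_nz_n\Big\|\Big\}.$$

The nonzero spaces $D_nY$ form a $(\lambda+\varepsilon)$-unconditional f.d.d. of $Z$. By (1.3), the map $y\mapsto(D_ny)$ is an isometry of $Y$ into $Z$.

Every space with an unconditional f.d.d. embeds into a space with an unconditional basis [LT, Theorem 1.g.5]. Finally, a normalized weakly null sequence in $Z$ has subsequences which are arbitrarily small perturbations of block sequences. It therefore has a $(\lambda+2\varepsilon)$-unconditional subsequence. ∎

**Corollary 1.4.** *Let $W\subseteq X$ be subspaces of a space with an unconditional f.d.d. The following are equivalent.*

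(a) *$W$ does not contain $\ell_1$.*

(b) *For every subspace $W_0\subseteq W$, the quotient $X/W_0$ embeds into a space with an unconditional basis.*

(c) *For every subspace $W_0\subseteq W$, the quotient $X/W_0$ has (WU).*

*Proof.* If $\widetilde X$ is the ambient space, then $X/W_0$ is a subspace of $\widetilde X/W_0$. So (a) implies (b) by Theorem A, and (b) clearly implies (c).

Suppose that $W_1\subseteq W$ is isomorphic to $\ell_1$. Let $W_0$ be the kernel of an operator from $W_1$ onto $C[0,1]$. Then $X/W_0$ contains an isomorph of every separable space, and so fails (WU) by [MR]. ∎

## §2. The proof of Theorem B

Let $\mathcal F$ be a family of finite subsets of $\mathbb N$ which contains the singletons, is closed under taking subsets, and is compact in $\{0,1\}^{\mathbb N}$. Let $X_{\mathcal F}$ be the completion of $c_{00}$ under

$$\|x\|=\sup_{G\in\mathcal F}\sum_{i\in G}|x(i)|.$$

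The unit vectors form a 1-unconditional basis. The space embeds isometrically into the continuous functions on the countable compact set $\{\theta\in\{-1,0,1\}^{\mathbb N}:\operatorname{supp}\theta\in\mathcal F\}$. Hence it does not contain $\ell_1$, and §1 applies to all of its quotients.

The Schreier space of order $\alpha$ is $X_{\mathcal S_\alpha}$, where the families $\mathcal S_\alpha$ of [AA] are defined as follows.

- $\mathcal S_0$ consists of the sets with at most one element.
- $\mathcal S_{\gamma+1}$ consists of the unions $G_1\cup\dots\cup G_d$ with $G_i\in\mathcal S_\gamma$ and $d\le G_1<\dots<G_d$.
- For a limit ordinal $\alpha$, a set $G$ belongs to $\mathcal S_\alpha$ if $G\in\mathcal S_{\alpha_n}$ for some $n\le\min G$. The sequences $\alpha_n\uparrow\alpha$ are chosen as in [CS, §2].

We need two known facts.

(F1) If $\gamma<\alpha$, then for large $N$ every member of $\mathcal S_\gamma$ contained in $[N,\infty)$ belongs to $\mathcal S_\alpha$.

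(F2) A union of $d$ members of $\mathcal S_\gamma$, all contained in $[d,\infty)$, belongs to $\mathcal S_{\gamma+1}$.

The first is standard. The second expresses the equality of the Schreier families with their modified versions; see [ADKM] for finite orders and [CS, §3] in general.

These facts imply that $\mathcal F=\mathcal S_\alpha$ has the following property.

$(*)$ *For all $m,M\in\mathbb N$ there is $N$ such that, whenever $G_1,\dots,G_M\in\mathcal F$ and $\min G_l\le m$ for every $l$, we have $(G_1\cup\dots\cup G_M)\cap[N,\infty)\in\mathcal F$.*

Indeed, if $\alpha=\gamma+1$, then each $G_l$ is a union of at most $m$ members of $\mathcal S_\gamma$, and $N=mM$ works by (F2). If $\alpha$ is a limit ordinal and $N$ is large, then (F1) puts each $G_l\cap[N,\infty)$ in $\mathcal S_{\alpha_m}$. Their union belongs to $\mathcal S_{\alpha_m+1}$ by (F2), and hence to $\mathcal S_\alpha$ by (F1).

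It therefore suffices to prove the following more general result.

**Theorem B′.** *If $\mathcal F$ satisfies $(*)$, then every quotient of $X_{\mathcal F}$ is $c_0$-saturated.*

The outline follows [O, §2]: we lift a suitable vector and find too many disjoint large pieces in the lift. The averages used there are replaced by vectors adapted to a prescribed probability measure. We begin with three lemmas, the first of which is also needed in §3.

**Lemma 2.1.** *Let $X$ be a Banach space with $\|x\|=\sup_jp_j(x)$, where the $p_j$ are seminorms and $p_j(x)\to0$ for each $x$. Put $|x|_m=\max_{j\le m}p_j(x)$. Let $T:X\to Z$ be an operator into a space not containing $c_0$. For every $\varepsilon>0$ there is $m$ such that*

$$\|Tx\|\le\varepsilon\|x\|+m|x|_m\qquad(x\in X).$$

*Proof.* Otherwise there are unit vectors $x_m$ with $\|Tx_m\|>\varepsilon+m|x_m|_m$. Then $|x_m|_m\le\|T\|/m$. Choose a subsequence $(x'_k)$ and integers $0=j_0<j_1<\cdots$ such that $p_j(x'_k)\le2^{-k}$ for $j\notin(j_{k-1},j_k]$. All signed partial sums of $\sum x'_k$ have norm at most 2. Hence $\sum Tx'_k$ converges, contrary to $\|Tx'_k\|>\varepsilon$. ∎

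The next lemma is a form of Lozanovskii's factorization [Lo].

**Lemma 2.2.** *Let $(y_k)_{k\in\Gamma}$ be a finite linearly independent family, and let $\nu$ be a probability on $\Gamma$ with all weights $\nu_k$ positive. There are $a_k>0$ such that*

$$\Big\|\sum_{k\in\Gamma}a_ky_k\Big\|\le1\quad\text{and}\quad\Big\|\sum_{k\in F}a_ky_k\Big\|\ge\nu(F)\quad(F\subseteq\Gamma).$$

*Proof.* Let $a$ maximize $\prod a_k^{\nu_k}$ on the compact convex set $\{a\ge0:\|\sum a_ky_k\|\le1\}$. Then all $a_k$ are positive. For $b$ in this set, differentiating $\sum\nu_k\log((1-t)a_k+tb_k)$ at $t=0$ gives $\sum\nu_kb_k/a_k\le1$. For nonempty $F$, take $b=a1_F/\|\sum_{k\in F}a_ky_k\|$. ∎

Now let $X=X_{\mathcal F}$ and let $q:X\to Y=X/W$ be a quotient map. The following variant of [O, Proposition 1.9] comes directly from §1. Products of sequences are taken coordinatewise.

**Lemma 2.3.** *Let $Z\subseteq Y$ be infinite dimensional, let $N\in\mathbb N$, and let $0<\eta<1$. There are linearly independent vectors $y_k\in Z$, finite intervals $I_k\subseteq[N,\infty)$ with $\min I_k\to\infty$, and functions $u_k\ge0$ supported in $I_k$ with $\sum_ku_k\le1$, such that the following holds. If $\|x\|\le2$ and $qx=\sum a_ky_k$ is a finite sum of norm at most 1, then*

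$$\sum_k\|q(u_kx)-a_ky_k\|\le\eta.$$

*Proof.* Use the notation of Proposition 1.3, and put $\eta_k=2^{-k}\eta/12$ for $k\ge0$. Choose $n_0$ with $\varepsilon_{n_0}\le\eta_0$ and $r_{n_0-1}\ge N$. For $k\ge1$, choose inductively

$$y_k\in Z\cap\bigcap_{i<k}\ker A_{n_i}$$

outside the span of its predecessors. This is possible because the $A_n$ have finite rank. Then choose $n_k>n_{k-1}$ such that

$$\varepsilon_{n_k}\le\eta_k,\qquad\|(A_{n_k}-J)|_{[y_1,\dots,y_k]}\|\le\eta_k.$$

Set $u_k=v_{n_k}-v_{n_{k-1}}$ and $I_k=(r_{n_{k-1}-1},r_{n_k}]$. By (1.1), only the final inequality remains to be checked.

Let $x$ be as in the statement, and put $s_k=\sum_{i\le k}a_iy_i$, with $s_0=0$. Then $A_{n_k}qx=A_{n_k}s_k$. Also $\|A_{n_k}\|\le1+\eta_k$ by (1.2). Hence $(1-\eta_k)\|s_k\|\le1+\eta_k$, and so $\|s_k\|\le2$. For $k\ge0$ it follows that

$$\|qV_{n_k}x-s_k\|\le\|JqV_{n_k}x-A_{n_k}qx\|+\|A_{n_k}s_k-Js_k\|\le4\eta_k.$$

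Taking differences gives $\|q(u_kx)-a_ky_k\|\le4\eta_k+4\eta_{k-1}=2^{-k}\eta$. ∎

*Proof of Theorem B′.* Suppose that an infinite dimensional subspace $Z\subseteq Y$ does not contain $c_0$. Define

$$p_j(x)=\sup\Big\{\sum_{i\in G}|x(i)|:G\in\mathcal F,\ \min G=j\Big\}.$$

Then $\|x\|=\sup_jp_j(x)$ and $p_j(x)\le\|x-P_{j-1}x\|\to0$. Lemma 2.1 gives $m$ such that

$$\|qx\|\le\tfrac1{12}\|x\|+m|x|_m\qquad(x\in q^{-1}(Z)). \tag{2.1}$$

Put $M=17m$ and $\eta=1/(16m)$. Take $N$ from $(*)$, and then take $y_k,I_k,u_k$ from Lemma 2.3.

Let $\mathcal G$ be the compact family of those $G\in\mathcal F$ which meet $[1,m]$. For $G\in\mathcal G$, put $H(G)=\{k:G\cap I_k\ne\emptyset\}$. The functions $G\mapsto1_{H(G)}(k)$ are continuous on $\mathcal G$. They tend to zero pointwise as $k\to\infty$, hence weakly in $C(\mathcal G)$. By Mazur's theorem there is a probability $\nu$ with finite support $\Gamma\subseteq\mathbb N$ such that

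$$\nu(H(G))\le\frac1{2M}\qquad(G\in\mathcal G). \tag{2.2}$$

Choose $(a_k)_{k\in\Gamma}$ by Lemma 2.2. Choose $x$ with $\|x\|\le2$ and $qx=\sum_{k\in\Gamma}a_ky_k$. For $F\subseteq\Gamma$, write $I_F=\bigcup_{k\in F}I_k$.

*Claim.* If $\nu(F)\ge1/2$, then some $G\in\mathcal G$ satisfies $\sum_{i\in G\cap I_F}|x(i)|\ge1/(8m)$.

To prove this, put $w=\sum_{k\in F}u_kx$ and $z=\sum_{k\in F}a_ky_k$. Then $\|w\|\le2$, $\|z\|\ge1/2$ and $\|qw-z\|\le\eta$. Choose $w'$ with $qw'=z$ and $\|w'-w\|\le2\eta$. Since $\|w'\|\le3$, inequality (2.1) gives $|w'|_m\ge1/(4m)$. Hence $|w|_m\ge1/(8m)$. The vector $w$ is finitely supported and $|w|\le|x|1_{I_F}$ coordinatewise, so the Claim follows.

Start with $F_1=\Gamma$. Given $F_l$, choose $G_l$ by the Claim and put $F_{l+1}=F_l\setminus H(G_l)$. By (2.2), we have $\nu(F_l)\ge1/2$ for all $l\le M$, so the process runs for $M$ steps.

The sets $G_l\cap I_{F_l}$ are pairwise disjoint, because $G_l$ misses $I_{F_{l+1}}$ and the $F_l$ decrease. They lie in $[N,\infty)$, so their union belongs to $\mathcal F$ by $(*)$. Therefore $\|x\|\ge M/(8m)>2$, a contradiction. ∎

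## §3. The proof of Theorem C

For a weak\* compact set $B\subseteq Y^*$, let $s_\varepsilon B$ be the set left after deleting all relatively weak\* open subsets of norm diameter at most $\varepsilon$. Define $s_\varepsilon^\gamma B$ by iteration, taking intersections at limit ordinals. Then $\operatorname{Sz}(Y)\le\beta$ means that $s_\varepsilon^\beta B_{Y^*}=\emptyset$ for every $\varepsilon>0$.

We use the following facts, all of which can be found in [La].

- A separable space has countable Szlenk index if and only if its dual is separable.
- Superreflexive spaces have index at most $\omega$.
- If $\omega^{\omega^\zeta}\le\gamma<\omega^{\omega^{\zeta+1}}$ and $\zeta<\omega_1$, then $\operatorname{Sz}(C[1,\gamma])=\omega^{\zeta+1}$ (Samuel's theorem).

Write $K^{(\gamma)}$ for the Cantor–Bendixson derivatives of $K$. Put $\Omega=[1,\omega^{\omega^\xi}]$, so that $C(\omega^{\omega^\xi})=C(\Omega)$.

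Let $\Delta$ be the Cantor set, and fix a continuous surjection $\sigma:\Delta\to(B_{Y^*},w^*)$. We regard $Y$ as a subspace of $C(\Delta)$ by putting $y(t)=\sigma(t)(y)$.

The next lemma is essentially due to Zippin [Z]; see also [B] and [HSZ]. We include a proof of the form we need. The new step is to combine its conclusions for all $\varepsilon$ into a single operator whose range contains $Y$.

**Lemma 3.1.** *Suppose that $\operatorname{Sz}(Y)\le\omega^\xi$, and let $\varepsilon>0$. There are a countable compact metric space $K$ with $K^{(\omega^\xi)}=\emptyset$ and a continuous surjection $\pi:\Delta\to K$ with the following property. For each $y\in B_Y$ there is $\psi\in C(K)$ such that $\|y-\psi\circ\pi\|\le2\varepsilon$.*

*Proof.* Put $\Delta_\gamma=\sigma^{-1}(s_\varepsilon^\gamma B_{Y^*})$. The sets $\Delta_\gamma\setminus\Delta_{\gamma+1}$, for $\gamma<\omega^\xi$, partition $\Delta$.

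Each point of $\Delta_\gamma\setminus\Delta_{\gamma+1}$ has a relatively clopen neighbourhood in $\Delta_\gamma$ which misses $\Delta_{\gamma+1}$ and whose image under $\sigma$ has norm diameter at most $\varepsilon$. Taking a countable subcover and making it disjoint, we partition $\Delta_\gamma\setminus\Delta_{\gamma+1}$ into such sets.

Enumerate the sets obtained for all $\gamma$. Split the $i$th set into finitely many relatively clopen pieces of diameter less than $1/i$ in the metric of $\Delta$. We obtain a countable partition of $\Delta$ into nonempty compact pieces. For each $\delta>0$, only finitely many pieces have diameter greater than $\delta$.

The associated equivalence relation is closed. Indeed, suppose that $s_n\to s$ and $t_n\to t$, where $s_n$ and $t_n$ lie in the same piece. If one piece occurs infinitely often, it contains both $s$ and $t$. Otherwise the diameters of the pieces tend to zero, and $s=t$. The quotient space $K$ is therefore compact Hausdorff and countable, hence metrizable. Let $\pi$ be the quotient map.

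Each $\Delta_\gamma$ is a union of pieces. If a piece $H$ lies in $\Delta_\gamma\setminus\Delta_{\gamma+1}$, then $\Delta_\gamma\setminus H$ is compact, so the point $\pi(H)$ is isolated in $\pi(\Delta_\gamma)$. By induction, $K^{(\gamma)}\subseteq\pi(\Delta_\gamma)$ for all $\gamma$. Thus $K^{(\omega^\xi)}=\emptyset$.

Finally, let $y\in B_Y$. It oscillates by at most $\varepsilon$ on each piece. For $k\in K$, choose $t_k\in\pi^{-1}(k)$. Then

$$O_k=K\setminus\pi\{t:|y(t)-y(t_k)|\ge2\varepsilon\}$$

is an open neighbourhood of $k$. Take a finite partition of unity $(e_k)$ with $e_k$ vanishing off $O_k$, and put $\psi=\sum y(t_k)e_k$. ∎

*Proof of Theorem C(a).* Fix $\delta>0$. For $k\ge1$, let $\pi_k:\Delta\to K_k$ be given by Lemma 3.1 with $2\varepsilon=4^{-k}\delta$. Define

$$\rho_1=\pi_1,\qquad\rho_k=(\pi_{k-1},\pi_k):\Delta\to K_{k-1}\times K_k\quad(k\ge2),$$

and put $L_k=\rho_k(\Delta)$.

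The Cantor–Bendixson rank of a point in a product is at most the natural (Hessenberg) sum of the ranks of its coordinates. The ordinals below $\omega^\xi$ are closed under natural sums, so $L_k^{(\omega^\xi)}=\emptyset$. By the Mazurkiewicz–Sierpiński theorem [MS], $L_k$ is homeomorphic to $[1,\gamma_k]$ for some $\gamma_k<\omega^{\omega^\xi}$. Finite sums of the $\gamma_k$ remain below $\omega^{\omega^\xi}$. We may therefore identify the $L_k$ with successive disjoint clopen intervals of $\Omega$.

Put $c_1=1+\delta$ and $c_k=5\delta\,2^{-k}$ for $k\ge2$. Define

$$S:C(\Omega)\to C(\Delta),\qquad S\phi=\sum_{k\ge1}c_k\,\phi\circ\rho_k.$$

Then $\|S\|\le1+4\delta$. We claim that

$$B_Y\subseteq S(B_{C(\Omega)}). \tag{3.1}$$

Let $y\in B_Y$, and choose $g_k=\psi_k\circ\pi_k$ with $\|y-g_k\|\le4^{-k}\delta$. Put $h_1=\psi_1$. For $k\ge2$, define $h_k\in C(L_k)$ by $h_k(s,t)=\psi_k(t)-\psi_{k-1}(s)$. Then $h_k\circ\rho_k=g_k-g_{k-1}$. Since $\rho_k$ maps onto $L_k$, we have

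$$\|h_1\|\le c_1,\qquad\|h_k\|=\|g_k-g_{k-1}\|\le5\delta\,4^{-k}=2^{-k}c_k\quad(k\ge2).$$

Let $\phi$ equal $h_k/c_k$ on $L_k$ for each $k$, and let it vanish elsewhere. The $L_k$ are disjoint and clopen, and $\|h_k/c_k\|\to0$. Hence $\phi$ is continuous and $\|\phi\|\le1$. The series for $S\phi$ telescopes to $\lim g_k=y$, proving (3.1).

Let $\widehat S:C(\Omega)/\ker S\to C(\Delta)$ be the injective operator induced by $S$. By (3.1), its range contains $Y$, and

$$(1+4\delta)^{-1}\|y\|\le\|\widehat S^{-1}y\|\le\|y\|\qquad(y\in Y).$$

This is the required embedding. ∎

Notice that $Y$ is also a quotient of the subspace $S^{-1}(Y)$ of $C(\Omega)$.

*Proof of Theorem C(b).* The space $C(\Omega)$ is isomorphic to its subspace $C_0(\Omega)$ of functions vanishing at the last point [BP]. Thus there are a subspace $X\subseteq C_0(\Omega)$ and a surjective operator $T:X\to Y$. After scaling $T$, we may assume that $\|T^*f\|\ge\|f\|$ for all $f\in Y^*$.

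Choose $0=\beta_0<\beta_1<\cdots$ with supremum $\omega^{\omega^\xi}$, and let $p_j(x)$ be the supremum of $|x|$ on $(\beta_{j-1},\beta_j]$. Fix $\varepsilon>0$. Lemma 2.1 gives $m$ such that

$$\|Tx\|\le\varepsilon\|x\|+m\|Rx\|\qquad(x\in X), \tag{3.2}$$

where $R:X\to E=C[1,\beta_m]$ is restriction. Consider the weak\* compact set

$$\Lambda=\{(f,\mu)\in B_{Y^*}\times B_{E^*}:\|T^*f-mR^*\mu\|\le\varepsilon\}.$$

Any two of its points satisfy

$$\|f-f'\|\le2\varepsilon+m\|\mu-\mu'\|. \tag{3.3}$$

We show by induction on $\gamma$ that for each $f\in s_{6\varepsilon}^\gamma B_{Y^*}$ there is $\mu\in s_{\varepsilon/m}^\gamma B_{E^*}$ with $(f,\mu)\in\Lambda$.

For $\gamma=0$, use (3.2) and the Hahn–Banach theorem to extend the functional $(x,Rx)\mapsto f(Tx)$ to $X\oplus E$, normed by $\varepsilon\|x\|+m\|e\|$. At limit ordinals the assertion follows by compactness.

For the successor step, let $f\in s_{6\varepsilon}^{\gamma+1}B_{Y^*}$. There are $f_n\in s_{6\varepsilon}^\gamma B_{Y^*}$ converging weak\* to $f$ with $\|f_n-f\|>3\varepsilon$. Choose corresponding $\mu_n\in s_{\varepsilon/m}^\gamma B_{E^*}$, and pass to a subsequence converging weak\* to some $\mu$. Then $(f,\mu)\in\Lambda$, and (3.3) gives $\|\mu_n-\mu\|>\varepsilon/m$. Hence $\mu\in s_{\varepsilon/m}^{\gamma+1}B_{E^*}$, completing the induction.

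Since $\beta_m<\omega^{\omega^\xi}$, Samuel's theorem gives $\operatorname{Sz}(E)\le\omega^\xi$. Therefore $s_{6\varepsilon}^{\omega^\xi}B_{Y^*}=\emptyset$. As $\varepsilon$ was arbitrary, (b) follows. ∎

For the last assertion of Theorem C, a space with separable dual satisfies the hypothesis of (a) for some countable $\xi$. Conversely, $C(K)^*=\ell_1(K)$ is separable when $K$ is countable, and separability of the dual passes to subspaces and quotients.

**Corollary 3.2.** *For a countable compact metric space $K$, the following are equivalent.*

(a) *Every quotient of $C(K)$ has (WU).*

(b) *Every quotient of $C(K)$ is $c_0$-saturated.*

(c) *$K^{(\omega)}=\emptyset$.*

*If (c) fails, then every separable superreflexive space embeds into a quotient of $C(K)$.*

*Proof.* Under (c), the space $C(K)$ is finite dimensional or isomorphic to $c_0$ [BP]. Quotients of $c_0$ embed into $c_0$ [JZ], so (a) and (b) hold.

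If (c) fails, then $K$ contains a closed copy of $[1,\omega^\omega]$ by [MS]. Thus $C(\omega^\omega)$ is a quotient of $C(K)$, and the last assertion follows from Theorem C(a) with $\xi=1$. Apply it to Ferenczi's uniformly convex hereditarily indecomposable space [F]. That space contains normalized weakly null sequences but no unconditional basic sequence. A quotient containing it fails both (a) and (b). ∎

## §4. Open problems

For a fixed $\xi$, Theorem C decides whether a separable space embeds into a quotient of $C(\omega^{\omega^\xi})$ in all cases but one.

**Problem 4.1.** Which separable spaces that contain $c_0$ and have Szlenk index $\omega^{\xi+1}$ embed into a quotient of $C(\omega^{\omega^\xi})$?

The proof of Theorem B does not describe the copies of $c_0$ whose existence it establishes. It therefore leaves the second question in Problem 6 of [O] unanswered.

**Problem 4.2.** In a quotient of the Schreier space of finite order $n\ge2$, does every normalized weakly null basic sequence have a block basis of $n$-averages, in the sense of [O], equivalent to the unit vector basis of $c_0$?

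By Corollary 3.2, the unconditional f.d.d. in Theorem A cannot be replaced by property (WU). The kernel in that counterexample contains $c_0$.

**Problem 4.3.** If $X$ has (WU) and $W\subseteq X$ is reflexive, must $X/W$ have (WU)?
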